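\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Mat}{\mathbb{M}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
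\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem*{conv*}{Conventions}
\newtheorem*{related*}{Related work}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Vanishing lines in equivariant Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, Dell'Ambrogio constructed universal coefficient and K\"unneth spectral sequences whose second pages are computed in Mackey modules over the representation Green functor. We prove that, for all $G$-cell algebras, both collapse at a page and vanish beyond a column depending only on $G$. In particular, the universal coefficient spectral sequence converges strongly on the whole equivariant bootstrap class. Three columns suffice if and only if every Sylow subgroup of $G$ is cyclic, whereas for $(\Z/p)^r$ with $r\geqslant2$ the number of columns needed has order of magnitude $rp$. Strong convergence and a uniform vanishing line extend to all compact Lie groups.
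\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. The groups $K^H_*(A)$, $H\leqslant G$, of a separable $G$-C*-algebra $A$ form a $\Z/2$-graded Mackey module $k^G_*A$ over the representation Green functor $R^G$. Dell'Ambrogio \cite{D} used this invariant to construct spectral sequences
\begin{align}
E_2^{s,t}&=\Ext^s_{R^G}(k^G_*A,k^G_*B)_{-t}&&\Longrightarrow\quad \KK^G_{s+t}(A,B),\label{uct}\\
E^2_{s,t}&=\Tor_s^{R^G}(k^G_*A,k^G_*B)_{t}[G]&&\Longrightarrow\quad K^G_{s+t}(A\otimes B).\label{kt}
\end{align}
Here $B$ is arbitrary and $A$ lies in the category $\Cell^G$ of \emph{$G$-cell algebras}, the localizing subcategory of $\KK^G$ generated by the $C(G/H)$. By \cite{MN1}, this is the class of all algebras that are $\KK^G$-equivalent to one of type~I.

In \cite{D}, the spectral sequence \eqref{uct} is shown to converge conditionally. Strong convergence is obtained under an additional projectivity hypothesis on $A$, and collapse when $k^G_*A$ has finite projective dimension. The latter condition already fails for a nontrivial cyclic group rotating a circle freely. This leaves the following problem.

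\begin{question*}
Does \eqref{uct} converge strongly for every $G$-cell algebra, and how much of its second page can survive?
\end{question*}

Call a morphism of $\KK^G$ a \emph{ghost} if it induces zero on every $K^H_*$. Let $\nu(G)$ be the least $n$, possibly infinite, such that every composite of $n$ ghosts starting at a $G$-cell algebra vanishes. We will prove that $\nu(G)$ is finite. It is then exactly the number of columns that can be nonzero on the last page of \eqref{uct}.

The main new fact concerns cyclic groups: if $G$ is cyclic and $k^G_1A=0$, then $k^G_0A$ has projective dimension at most one (Theorem~\ref{thm:even}). To pass to other groups we use the \emph{cyclic exponent} $e(G)$, the number of steps needed to build $\C$, up to retracts, from the algebras $C(G/C)$ with $C$ cyclic. It is the maximum of the cyclic exponents of the Sylow subgroups, it equals $1$ for cyclic groups, and it is at most $(2p-1)^{n-1}$ for a group of order $p^n>1$ (Proposition~\ref{prop:e}).

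Our answer to the question is as follows.

\begin{thm*}[Thm.~\ref{thm:main}]
Let $G$ be a finite group and $e=e(G)$. Then $\nu(G)\leqslant e+2$. For all $A\in\Cell^G$ and $B\in\KK^G$, the spectral sequences \eqref{uct} and \eqref{kt} converge strongly and collapse at page $e+2$, where they are confined to the columns $0\leqslant s\leqslant e+1$.
\end{thm*}

The same holds for the variant of \eqref{uct} that involves only cyclic subgroups \cite{MN1}. For that variant, the number of columns is within one of the truth for every $G$ (Corollary~\ref{cor:cy}). For \eqref{uct} itself, we determine the groups for which three columns suffice and show that no bound is independent of $G$.

\begin{thm*}[Thms.~\ref{thm:three} and~\ref{thm:elab}]
Let $G$ be a nontrivial finite group. Then $\nu(G)\geqslant3$, with equality if and only if all Sylow subgroups of $G$ are cyclic. For every prime $p$ and every $r\geqslant2$,
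\[
\lfloor r/2\rfloor(p-1)+1\;\leqslant\;\nu\big((\Z/p)^r\big)\;\leqslant\;6r(p-1)+3 .
\]
\end{thm*}

For groups with cyclic Sylow subgroups we also obtain a universal coefficient short exact sequence, and a classification up to $\KK^G$-equivalence, for cell algebras with $k^G_1A=0$ (Corollary~\ref{cor:class}).

The definition of $\nu(G)$ makes sense for compact Lie groups, using closed subgroups. An extension of \eqref{uct} to such groups was suggested in \cite{D}, and our convergence result holds in that generality.

\begin{thm*}[Thm.~\ref{thm:lie}]
For every compact Lie group $G$, the number $\nu(G)$ is finite. For $A\in\Cell^G$, the universal coefficient and K\"unneth spectral sequences defined by the functors $K^H_*$ converge strongly and collapse at page $\nu(G)+1$, where they are confined to the columns $0\leqslant s<\nu(G)$.
\end{thm*}

Here is a first application.

\begin{thm}
Let $G$ be finite and $A\in\Cell^G$. Then $A$ belongs to the thick subcategory generated by the $C(G/H)$ if and only if $K^C_*(A)$ is finitely generated for all cyclic $C\leqslant G$. This subcategory has Rouquier dimension at most $e(G)+1$.
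\end{thm}

\begin{proof}
The condition is clearly necessary. If it holds, $A$ has a tower as in \eqref{tower} whose terms $Q_s$ are finite sums of shifts of algebras $C(G/C)$. By Proposition~\ref{prop:length} and the proof of Lemma~\ref{lemma:length}, $A$ is a retract of an iterated extension of $Q_0,\dots,Q_{e(G)+1}$.
\end{proof}

\begin{related*}
Universal coefficient short exact sequences, using invariants larger than $k^G_*$, are due to K\"ohler \cite{Koe} for groups of prime order and to Meyer and Nadareishvili \cite{MN2} for cyclic groups of square-free order. For these groups they imply that $\nu(G)$ is finite. For general finite groups there are such theorems rationally \cite{BDM} and after inverting $|G|$ \cite{MN1}; integrally, \cite{MN1} gives conditional convergence. Bunke and D\"unzinger \cite{BD} describe the bootstrap class by modules over the equivariant K-theory spectrum, which yields universal coefficient and K\"unneth formulas at the level of spectra. Connected compact Lie groups with torsion-free fundamental group, whose representation rings have finite global dimension, were treated by Rosenberg and Schochet \cite{RS}.

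Reduction to cyclic subgroups is not new. The number $e(G)$ is the counterpart of an exponent of Mathew, Naumann and Noel, who proved its finiteness for equivariant K-theory \cite{MNN}; see Arano and Kubota \cite{AK} for Kasparov theory. The splitting in Lemma~\ref{lemma:flag} goes back to Atiyah \cite{At}. Theorem~\ref{thm:even} was suggested by an analogy with cluster tilting for hypersurface singularities \cite{BIKR}. It also parallels results on lattices and cohomological Mackey functors \cite{EM,TW}, and the lattice obstruction in Theorem~\ref{thm:three} is of the kind used by Endo and Miyata. Central elements and Koszul objects, which we use in \S\ref{subsec:elab}, are familiar sources of ghosts \cite{CCM,BIKO}.
\end{related*}

\begin{conv*}
C*-algebras are complex and separable, and subgroups are closed. We write $\unit=\C$ for the tensor unit of $\KK^G$ and $A[1]$ for the shift, and identify $A[2]$ with $A$. The value of a Mackey module $M$ at $H$ is $M[H]$. For a one-dimensional character $\chi$, we denote by $\Sph_\chi$ the circle with the action given by $\chi$. Equivariant Bott periodicity provides a distinguished triangle
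\begin{equation}\label{gysin}
\unit\xrightarrow{\,1-\chi\,}\unit\longrightarrow C(\Sph_\chi)\longrightarrow\unit[1].
\end{equation}
\end{conv*}

\section{Ghosts and $G$-cell algebras}

We first reduce the convergence problem to a bound on composites of ghosts, and then estimate the cyclic exponent.

\subsection{Recollections and notation}
The material of this subsection is standard; see \cite{Chr}, \cite{Mey} and \cite[\S5]{D}. Let $G$ be a compact Lie group. For $H\leqslant G$, let $P_H$ be the algebra of $C_0$-functions on the tangent bundle of $G/H$. Thus $P_H=C(G/H)$ if $H$ has finite index. Poincar\'e duality \cite[\S4]{Kas} gives
\[
\KK^G_*(P_H,A)\cong K^G_*(C(G/H)\otimes A)\cong K^H_*(A).
\]
Compact smooth $G$-manifolds are finite $G$-CW complexes \cite{Ill}. Hence $P_H\in\Cell^G$, and restriction preserves cell algebras, as does induction.

Let $\mathcal G$ be a set of objects $P_H$; there are only countably many up to isomorphism. Let $h_*A$ be the module $\KK^G_*(-,A)$ over the graded category $\mathcal G_*$ spanned by $\mathcal G$. A \emph{$\mathcal G$-ghost} is a morphism killed by $h_*$. A \emph{$\mathcal G$-projective} is a retract of a countable sum of shifts of objects of $\mathcal G$. Every $A=A_0$ admits a \emph{tower} of triangles
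\begin{equation}\label{tower}
Q_s\longrightarrow A_s\longrightarrow A_{s+1}\longrightarrow Q_s[1]\qquad(s\geqslant0)
\end{equation}
in which $Q_s$ is $\mathcal G$-projective and $A_s\to A_{s+1}$ is a $\mathcal G$-ghost. If $A$ is a cell algebra, so are all the $A_s$.

\begin{defi}
The \emph{length} $\ell_{\mathcal G}(A)$ is the least $n\geqslant0$, possibly infinite, such that every composite of $n$ $\mathcal G$-ghosts with source $A$ is zero. We write $\ell$ when $\mathcal G$ consists of all the $P_H$. For finite $G$ we write $\ell_\cy$ when it consists of the $P_C$ with $C$ cyclic, so that $\ell\leqslant\ell_\cy$. We put
\[
\nu(G)=\sup_{A\in\Cell^G}\ell(A),\qquad
\nu_\cy(G)=\sup_{A\in\Cell^G}\ell_\cy(A),\qquad
e(G)=\ell_\cy(\unit).
\]
\end{defi}

By an \emph{$n$-fold extension} we mean an iterated extension with $n$ layers.

\begin{lemma}\label{lemma:length}
\begin{enumerate}
\item For a triangle $A'\to A\to A''\to A'[1]$, we have $\ell_{\mathcal G}(A)\leqslant\ell_{\mathcal G}(A')+\ell_{\mathcal G}(A'')$.
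\item The following are equivalent: $\ell_{\mathcal G}(A)\leqslant n$; the map $A\to A_n$ in a given tower vanishes; $A$ is a retract of an $n$-fold extension of $\mathcal G$-projectives.
\item If $A$ lies in the localizing subcategory generated by $\mathcal G$ and $h_*A$ has projective dimension at most $d$, then $\ell_{\mathcal G}(A)\leqslant d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A composite of $\ell_{\mathcal G}(A')$ ghosts out of $A$ vanishes on $A'$, so it factors through $A''$. It is therefore killed by $\ell_{\mathcal G}(A'')$ further ghosts.

(2) The first condition implies the second. The second implies the third because the fibre of $A\to A_n$ is an iterated extension of $Q_0,\dots,Q_{n-1}$, by the octahedral axiom. The third implies the first by (1).

(3) The module $h_*A_d$ is a shifted $d$-th syzygy, hence countable and projective. So there is a map $Q\to A_d$ from a $\mathcal G$-projective that is invertible under $h_*$. It is an isomorphism by the hypothesis on $A$. Now apply (1).
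\end{proof}

Applying a homological or cohomological functor $F$ to \eqref{tower} gives an exact couple. Its spectral sequence is the ABC spectral sequence of \cite{Mey}. By construction, \eqref{uct} and \eqref{kt} are the cases $F=\KK^G(-,B)$ and $F=K^G_0(-\otimes B)$.

\begin{lemma}\label{lemma:ss}
Suppose that $\ell_{\mathcal G}(A)\leqslant n$ and that $\ell_{\mathcal G}(A_s)\leqslant m$ for all $s\geqslant1$. Then the spectral sequence collapses at page $m+1$, where it vanishes in the columns $s\geqslant n$. It converges strongly to $F(A)$, with a finite filtration. For $F=\KK^G(-,B)$, the $s$-th filtration step consists of the composites of $s$ $\mathcal G$-ghosts.
\end{lemma}

\begin{proof}
We treat cohomological $F$ and omit the internal degree; the other case is dual. Let $\partial\colon F(Q_s)\to F(A_{s+1})$ be the connecting map, and put $A_j=A$ for $j<0$. Then $E_r^s=Z_r^s/B_r^s$, where
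\begin{align*}
Z^s_r&=\partial^{-1}\big(\im(F(A_{s+r})\to F(A_{s+1}))\big),\\
B^s_r&=\text{the image in $F(Q_s)$ of }\ker\big(F(A_s)\to F(A_{s-r+1})\big).
\end{align*}
For $r\geqslant m+1$ the map $A_{s+1}\to A_{s+r}$ is zero. Thus $Z^s_r=\ker\partial$ is independent of $r$, which means that $d_r=0$. As $\ker\partial$ is the image of $F(A_s)$, taking also $r>s$ gives $E^s_r\cong\Phi^s/\Phi^{s+1}$, where $\Phi^s=\im(F(A_s)\to F(A))$. We have $\Phi^0=F(A)$ and $\Phi^n=0$. Finally, by induction on $s$, every composite of $s$ ghosts out of $A$ factors through $A\to A_s$.
\end{proof}

\subsection{The cyclic exponent}

\begin{lemma}\label{lemma:flag}
Let a compact Lie group $G$ act holomorphically on a product $X$ of complex flag manifolds, of real dimension $d$. Then $\unit$ is a retract of $C(X)$, and $C(X)$ is a $(d+1)$-fold extension of finite sums of shifts of algebras $C(G/G_x)$ with $x\in X$.
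\end{lemma}

\begin{proof}
The composite of the unit $\unit\to C(X)$ with the Dolbeault class $C(X)\to\unit$ is $\sum_i(-1)^i[H^i(X,\mathcal O_X)]=1\in R(G)$. The second claim follows from the skeletal filtration of a finite $G$-CW structure on $X$.
\end{proof}

We will often use the \emph{Heisenberg action} of $(\Z/p)^2$ on $\C P^{p-1}$. It is generated by the cyclic permutation of coordinates and by $\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$, where $\zeta=\exp(2\pi i/p)$. These two matrices have no common eigenvector, so there is no fixed point.

\begin{prop}\label{prop:e}
Let $G$ be a finite group, with Sylow subgroups $G_p$.
\begin{enumerate}
\item If $H\leqslant G$, then $e(H)\leqslant e(G)$ and $\nu(H)\leqslant\nu(G)$.
\item We have $e(G)=\max_pe(G_p)$. In particular $e(G)=1$ if all $G_p$ are cyclic.
\item If $|G|=p^n$ with $n\geqslant1$, then $e(G)\leqslant(2p-1)^{n-1}$.
\item We have $e((\Z/p)^r)\leqslant6r(p-1)+1$.
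\end{enumerate}
\end{prop}

\begin{proof}
(1) Restriction and induction preserve projectives of either kind. By Lemma~\ref{lemma:length}(2) they do not increase $\ell$ or $\ell_\cy$. Moreover $\Res^G_H\unit=\unit$, and every $A\in\KK^H$ is a retract of $\Res^G_H\Ind_H^GA$. For later use, note also that $\ell_\cy(P_H)\leqslant e(H)$.

(2) By Brauer's induction theorem, $\unit$ is a retract of a sum of algebras $P_H$ where $H=C\times L$, with $L$ a $p$-group and $C$ cyclic of order prime to $p$. So $e(G)$ is at most the largest such $e(H)$. Inflation from $L$ to $H$ sends $C(L/D)$ to $C(H/(C\times D))$, and $C\times D$ is cyclic when $D$ is. Hence $e(H)\leqslant e(L)\leqslant e(G_p)$.

(3) If $G$ is not cyclic, it surjects onto $(\Z/p)^2$ and so acts on $\C P^{p-1}$ without fixed points. Lemma~\ref{lemma:flag} gives $e(G)\leqslant(2p-1)\max_{H<G}e(H)$, and we conclude by induction.

(4) A random homomorphism $(\Z/p)^r\to(\Z/p)^2$ fails to be injective on a given subgroup of rank two with probability $\delta=p^{-1}+p^{-2}-p^{-3}$. We have $\delta^3<p^{-2}$: for $p=2$ this reads $125/512<1/4$, and for $p\geqslant3$ it follows from $(1+1/p)^3<p$. There are at most $p^{2r}$ subgroups of rank two. Hence there are $3r$ homomorphisms such that every subgroup of rank two injects under at least one of them. Together with the Heisenberg action, they define an action on $(\C P^{p-1})^{3r}$ with cyclic stabilizers. Apply Lemma~\ref{lemma:flag}.
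\end{proof}

\section{Mackey modules over the representation Green functor}

In this section $G$ is finite, and ``module'' means ungraded $R^G$-Mackey module. We recall some facts from \cite[\S\S3--4]{D}.

The representable modules $R_X=R^G(X\times-)$, for finite $G$-sets $X$, are projective generators, and $\Hom(R_X,M)=M(X)$. Thus our modules are the modules over a ring $\Lambda$ that is free of finite rank over $\Z$. The functor $k^G_0$ identifies the full subcategory $\perm^G\subseteq\KK^G$ of the algebras $C(X)$ with that of the $R_X$, and $k^G_1C(X)=0$. Modules are therefore the same as additive contravariant functors on $\perm^G$. Induction and restriction of modules are exact, adjoint on both sides, and compatible with $k_*$. The ring $R(G)$ acts on every module by endomorphisms.

\subsection{Duality}
We call a module \emph{$\Z$-free} if all its values are free abelian groups.

\begin{lemma}\label{lemma:dual}
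\begin{enumerate}
\item If $N$ is $\Z$-free and $Q$ is projective, then $\Ext^j(N,Q)=0$ for $j\geqslant1$.
\item A $\Z$-free module of finite projective dimension is projective.
\item A module of finite injective dimension has projective dimension at most one.
\item If $N$ is finitely generated and $\Z$-free, then some integer $m\geqslant1$ annihilates $\Ext^j(N,-)$ for all $j\geqslant1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a module $M$ and an abelian group $J$, the groups $\Hom_\Z(M[H],J)$ form a module $\Hom_\Z(M,J)$ by transposition, restriction and induction being interchanged. Morphisms $N\to\Hom_\Z(M,J)$ and morphisms $M\to\Hom_\Z(N,J)$ amount to the same families of pairings $M[H]\times N[H]\to J$.

The group $R_X[H]$ is the Grothendieck group of $H$-equivariant vector bundles on $X$. Let $b(x,y)$ be the dimension of the space of invariant sections of $x\otimes y$. These pairings are unimodular, and by Frobenius reciprocity they identify $R_X$ with $\Hom_\Z(R_X,\Z)$. Consequently
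\begin{equation}\label{coind}
\Hom(N,R_X\otimes J)\cong\Hom(R_X,\Hom_\Z(N,J))\cong\Hom_\Z(N(X),J).
\end{equation}
Evaluation at $X$ is exact and takes projectives to free abelian groups. Hence $\Ext^j(N,R_X\otimes J)\cong\Ext^j_\Z(N(X),J)$, which gives (1). A module $N$ of finite projective dimension $d$ has $\Ext^d(N,Q)\neq0$ for some projective $Q$, so (2) follows.

Take $X=\coprod_HG/H$ and $J=N(X)$. Under \eqref{coind}, the identity of $J$ corresponds to an embedding of $N$ into $R_X\otimes J$, a module of projective dimension at most one. If $N$ is injective, this embedding splits. Thus finite injective dimension implies finite projective dimension, and applying (2) to a first syzygy proves (3).

Finally, the forms $b(x,\bar y)$ are positive definite, and the orthogonal complement of a submodule of $R_X\otimes\Q$ is again a submodule. So a surjection $R_X\to N$ splits rationally. For $N$ as in (4), clearing denominators shows that some $m\cdot\id_N$ factors through $R_X$.
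\end{proof}

\subsection{A criterion for cyclic groups}

\begin{prop}\label{prop:crit}
Let $G$ be cyclic and let $M$ be a module. Suppose that
\[
\Ext^j_{R^K}\big(R^K/(1-\chi)R^K,\;\Res^G_KM\big)=0
\]
for all $j\geqslant1$, all $K\leqslant G$ and all one-dimensional characters $\chi$ of $K$. Then $M$ has projective dimension at most one.
\end{prop}

\begin{proof}
Let $\mathcal N_n$ be the class of modules $N$ with $\Ext^j(N,M)=0$ for all $j>n$. It is closed under summands, extensions and kernels of epimorphisms. The cokernel of a monomorphism between objects of $\mathcal N_n$ lies in $\mathcal N_{n+1}$.

Let $S$ be a simple module, and let $H$ be minimal with $S[H]\neq0$. We claim that $S\in\mathcal N_{[G:H]+1}$, and argue by induction on $[G:H]$. Since $S$ is finitely generated over $\Z$, it is killed by a prime $p$. Write $H=H_p\times H'$, with $H_p$ the Sylow $p$-subgroup, and put
\[
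q=|H_p|,\qquad K=G_p\times H'.
\]
Let $t$ be a one-dimensional character of $K$ with kernel $H'$.

\emph{Step 1: a module for $K$.} Define $R^K$-modules as follows:
\begin{align*}
N_0&=R^K/(1-t)R^K,& N_1&=N_0/pN_0 &&\text{if }q=1,\\
N_0&=(1-t^{q/p})R^K,& N_1&=N_0/(1-t)N_0 &&\text{if }q>1.
\end{align*}
In both cases the hypothesis gives $\Ext^j(N_0,\Res^G_KM)=0$ for $j\geqslant1$.

For $L=L_p\times L'\leqslant K$ we have $R(L)=\Z[t]/(t^{|L_p|}-1)\otimes R(L')$. If $q=1$, then $N_0[L]=R(L')$, so $p$ is injective on $N_0$. If $q>1$, then $1-t$ is injective on $N_0$, because the virtual characters in $N_0[L]$ vanish wherever $t=1$. In this case $N_0[L]=0$ unless $L\geqslant H_p$, and $N_0[H]\cong\Z[\zeta_q]\otimes R(H')$ with $t$ acting as a primitive $q$-th root of unity $\zeta_q$.

In both cases, then, $N_1$ is finite, it vanishes at $L$ unless $L\geqslant H_p$, and
\[
N_1[H]\cong R(H')/p,\qquad \Ext^j(N_1,\Res^G_KM)=0\quad(j\geqslant2).
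\]
Its values are $p$-groups: for $q>1$ and $L\geqslant H_p$, the value at $L$ is $R(L')$ modulo the integer $p[L_p:H_p]$.

\emph{Step 2: a module for $G$.} The characteristic function of the set of generators of $H'$ is the idempotent
\[
\varepsilon=\sum_{D\leqslant H'}\frac{\mu([H':D])}{[H':D]}\,\ind_D^{H'}(1)\;\in\;R(H')\otimes\Z_{(p)},
\]
where $\mu$ is the M\"obius function. Inflate it to $K$ and put $N=\Ind_K^G(\varepsilon N_1)$. By adjunction, $N\in\mathcal N_1$. The group $N[L]$ is a sum of copies of $(\varepsilon N_1)[K\cap L]$. So $N$ is finite, and $N[L]=0$ unless $L\geqslant H$.

Evaluation at $H$ is given by an idempotent $i\in\Lambda$, and $i\Lambda i$ is the commutative ring $\Theta=R(H)[G/H]$ of multiplications and conjugations. As a $\Theta$-module,
\[
N[H]\cong\big(\varepsilon R(H')/p\big)[G/K]
\cong\Theta\big/\big(p,\;1-t,\;1-\varepsilon,\;1-g\ (g\in K)\big).
\]
This is a direct factor of the group algebra over $\F_p$ of an abelian group of order prime to $p$, so it is semisimple.

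A $\Theta$-submodule $U$ of the value of a module at $H$ generates a submodule whose value at $H$ is $U$. Thus $S[H]$ is a simple $\Theta$-module. It determines $S$, which is the unique simple quotient of $\Lambda i\otimes_\Theta S[H]$. The elements $t$ and $g\in K/H$ have $p$-power order, so they act trivially on $S[H]$. Characters induced from proper subgroups of $H$ act as zero, by the Frobenius formula and the minimality of $H$, so $\varepsilon$ acts as the identity. Therefore $S[H]$ is a summand of $N[H]$.

\emph{Step 3: extracting $S$.} Let $N'\subseteq N$ be generated by $N[H]$, and let $N''\subseteq N'$ be the largest submodule vanishing at $H$. The composition factors of $N/N'$ and $N''$ are nonzero only at subgroups strictly containing $H$. By induction, both modules lie in $\mathcal N_{[G:H]}$. Hence so does $N'$, and $N'/N''\in\mathcal N_{[G:H]+1}$.

No nonzero submodule of $N'/N''$ vanishes at $H$. So every simple summand of $N[H]$ generates a simple submodule of $N'/N''$, and $N'/N''$ is the sum of these. It is thus semisimple, with $S$ as a summand. This proves the claim.

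\emph{Step 4: conclusion.} All finite modules now lie in $\mathcal N_n$, where $n=|G|+1$. If $N$ is finitely generated and $\Z$-free, and $m$ is as in Lemma~\ref{lemma:dual}(4), then $\Ext^j(N,M)$ embeds in $\Ext^{j+1}(N/mN,M)$ for $j\geqslant1$. So $N\in\mathcal N_n$. It follows that $\mathcal N_n$ contains all finitely generated modules. By Baer's criterion $M$ has finite injective dimension, and Lemma~\ref{lemma:dual}(3) applies.
\end{proof}

\section{The spectral sequences of a finite group}

\subsection{Vanishing odd K-theory}

\begin{thm}\label{thm:even}
Let $G$ be a finite cyclic group. Let $F$ be a cohomological functor from $\KK^G$ to abelian groups such that $F(P_H[1])=0$ for all $H\leqslant G$. Then the module $M=F|_{\perm^G}$ has projective dimension at most one. In particular, this holds for $M=k^G_0A$ whenever $A\in\KK^G$ satisfies $k^G_1A=0$.
\end{thm}

\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:crit}. The module $\Res^G_KM$ is associated with the functor $F\circ\Ind_K^G$, which satisfies the same assumption. So we may suppose that $K=G$.

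Let $D=\ker\chi$. An orbit in $\Sph_\chi$ is a copy of $G/D$, and its complement is $G/D\times(0,1)$. This gives a triangle
\begin{equation}\label{cells}
C(\Sph_\chi)\longrightarrow P_D\longrightarrow P_D\longrightarrow C(\Sph_\chi)[1].
\end{equation}
Splice \eqref{gysin} and \eqref{cells} using the composites $\unit\to C(\Sph_\chi)\to P_D$ and $P_D\to C(\Sph_\chi)[1]\to\unit[2]=\unit$. We obtain a periodic complex $W_\bullet$ in $\perm^G$:
\[
\cdots\longrightarrow P_D\longrightarrow P_D\longrightarrow\unit\xrightarrow{\,1-\chi\,}\unit\longrightarrow P_D\longrightarrow P_D\longrightarrow\cdots
\]
Since $F$ vanishes on $\unit[1]$ and $P_D[1]$, the two triangles give exact sequences
\begin{gather*}
0\to F(C(\Sph_\chi))\to F(\unit)\to F(\unit)\to F(C(\Sph_\chi)[1])\to0,\\
0\to F(C(\Sph_\chi)[1])\to F(P_D)\to F(P_D)\to F(C(\Sph_\chi))\to0.
\end{gather*}
So $F(W_\bullet)$ is exact. The homological functor $k^G_0$ also vanishes on $\unit[1]$ and $P_D[1]$, so $k^G_0W_\bullet$ is exact for the same reason. Truncating it gives a projective resolution of $R^G/(1-\chi)R^G$. By the Yoneda lemma $\Hom(k^G_0W_\bullet,M)=F(W_\bullet)$, and the required Ext groups vanish.
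\end{proof}

\subsection{The vanishing line}

\begin{prop}\label{prop:length}
Let $G$ be finite, $e=e(G)$ and $A\in\Cell^G$. Let $C$ range over the cyclic subgroups of $G$.
\begin{enumerate}
\item If all $K^C_1(A)$ vanish and all $K^C_0(A)$ are free abelian, then $\ell_\cy(A)\leqslant e$.
\item If all $K^C_1(A)$ are free abelian, then $\ell_\cy(A)\leqslant e+1$.
\item In any case, $\ell_\cy(A)\leqslant e+2$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1), Theorem~\ref{thm:even} and Lemma~\ref{lemma:dual}(2) show that $k^C_*(\Res^G_CA)$ is projective. By Lemma~\ref{lemma:length}, $\Res^G_CA$ is a projective object of $\KK^C$. Hence $P_C\otimes A\cong\Ind_C^G\Res^G_CA$ is $\mathcal G$-projective for $\mathcal G=\{P_C\}$, and the exact functor $-\otimes A$ preserves $\mathcal G$-projectives. Since $\unit$ is a retract of an $e$-fold extension of $\mathcal G$-projectives, so is $A$.

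For general $A$, choose a countable sum $Q$ of \emph{unshifted} objects $P_C$ and a map $Q\to A$ that is surjective on all $K^C_0$. Complete it to a triangle $Y\to Q\to A\to Y[1]$. As $K^C_1(Q)=0$, we get $K^C_1(Y)=0$ and an exact sequence
\[
0\longrightarrow K^C_1(A)\longrightarrow K^C_0(Y)\longrightarrow K^C_0(Q),
\]
whose last term is free abelian. Moreover $\ell_\cy(A)\leqslant\ell_\cy(Y)+1$. If $A$ satisfies the hypothesis of (2), then $Y$ satisfies that of (1); this proves (2). For every $A$, the algebra $Y$ satisfies the hypothesis of (2); this proves (3).
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite group and $e=e(G)$. Then
\[
\nu(G)\leqslant\nu_\cy(G)\leqslant e+2<\infty .
\]
For all $A\in\Cell^G$ and $B\in\KK^G$, the spectral sequences \eqref{uct} and \eqref{kt} converge strongly and collapse at page $e+2$, where they vanish outside the columns $0\leqslant s\leqslant e+1$. The same holds for their variants defined by the cyclic subgroups.
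\end{thm}

\begin{proof}
The inequalities follow from Propositions~\ref{prop:length}(3) and~\ref{prop:e}. In a tower of either kind, $K^C_*(A_{s+1})$ embeds in the free abelian group $K^C_*(Q_s[1])$ for every cyclic $C$. Thus $\ell(A_s)\leqslant\ell_\cy(A_s)\leqslant e+1$ for $s\geqslant1$, by Proposition~\ref{prop:length}(2). Apply Lemma~\ref{lemma:ss} with $n=e+2$ and $m=e+1$.
\end{proof}

\begin{remark}
For \eqref{uct}, the class of algebras $A$ cannot be enlarged. Every $A$ fits into a triangle $A'\to A\to B\to A'[1]$ with $A'\in\Cell^G$ and $k^G_*B=0$ \cite[Thm.~3.16]{Mey}. Strong convergence for the pair $(A,B)$ forces $A\to B$ to vanish, so $A$ is a retract of $A'$.
\end{remark}

\section{Lower bounds}

In this section $G$ is finite. Let $\Cell^G_c$ be the thick subcategory generated by the $P_H$. Its morphism groups are finitely generated.

\subsection{When three columns suffice}

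\begin{lemma}\label{lemma:moore}
Let $0\neq X\in\Cell^G_c$ be such that $k^G_*X$ is $\Z$-free. Then $\nu(G)>\ell(X)$ and $\nu_\cy(G)>\ell_\cy(X)$.
\end{lemma}

\begin{proof}
The argument is the same for both lengths. Let $n\geqslant1$ be the length of $X$, and choose a tower inside $\Cell^G_c$. The map $f\colon X\to X_{n-1}$ is a nonzero element of a finitely generated abelian group, so it is not divisible by some integer $m\geqslant1$. Let $w\colon W\to X$ be the fibre of $m\cdot\id_X$. It is a ghost, since $m$ is injective on $k^G_*X$. The composite $fw$ of $n$ ghosts is nonzero, since $f$ does not factor through $m\cdot\id_X$.
\end{proof}

Taking $X=\unit$ and using Theorem~\ref{thm:main}, we obtain:

\begin{cor}\label{cor:cy}
For every finite group, $e(G)+1\leqslant\nu_\cy(G)\leqslant e(G)+2$.\qed
\end{cor}

\begin{thm}\label{thm:three}
The following conditions on a finite group $G$ are equivalent.
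\begin{enumerate}
\item All Sylow subgroups of $G$ are cyclic.
\item For every $A\in\Cell^G$ with $k^G_1A=0$, the module $k^G_0A$ has projective dimension at most one.
\item $\nu(G)\leqslant3$.
\end{enumerate}
Moreover, $\nu(G)\geqslant3$ whenever $G\neq1$.
\end{thm}

\begin{proof}
For $A\in\Cell^G$, let $\Omega A$ denote the fibre of a map $Q\to A$ that is surjective on $k^G_0$, where $Q$ is a sum of unshifted $P_H$. As in Proposition~\ref{prop:length}, $k^G_1\Omega A=0$. If $k^G_1A=0$, then $A\to\Omega A[1]$ is a ghost and $0\to k^G_0\Omega A\to k^G_0Q\to k^G_0A\to0$ is exact.

(1)$\Rightarrow$(2). We have $e(G)=1$, so $\Omega A$ is projective by Proposition~\ref{prop:length}(1).

(2)$\Rightarrow$(3). For every $A\in\Cell^G$, Lemma~\ref{lemma:length} gives $\ell(\Omega A)\leqslant2$ and hence $\ell(A)\leqslant3$.

For the remaining assertions let $\Gamma$ be a Cayley graph of $G$, a finite connected graph with a free $G$-action. Then
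\[
K^H_0(C(\Gamma))=\Z,\qquad K^H_1(C(\Gamma))=H^1(\Gamma/H;\Z),
\]
and the unit $\unit\to C(\Gamma)$ induces the dimension maps $R(H)\to\Z$. If $k^G_0C(\Gamma)$ is projective, then $R(G)\to\Z$ has an $R(G)$-linear section. The image $x$ of $1$ satisfies $|G|x=\rho x=\rho$, where $\rho$ is the regular representation, and this forces $G=1$. So for $G\neq1$ we have $\ell(C(\Gamma))\geqslant2$, and $\nu(G)\geqslant3$ by Lemma~\ref{lemma:moore}.

(3)$\Rightarrow$(1). By Proposition~\ref{prop:e}(1), it suffices to prove that $\nu(G)\geqslant4$ for a noncyclic $p$-group $G$. Let $Y\in\Cell^G_c$ be the fibre of $\unit\to C(\Gamma)$. The long exact sequence shows that $k^G_1Y=0$, that $k^G_0Y$ is $\Z$-free, and that $K_0(Y)\cong H^1(\Gamma;\Z)$ as a $\Z G$-module.

The module $k^G_0Y$ is not projective. Otherwise $H^1(\Gamma;\Z)$ would be a summand of a permutation module. The group $H_1(G;\Z[G/H])$ is the abelianization of $H$, which is killed by $|G|/p$ because $G$ is not cyclic. But the cellular cochain groups of $\Gamma$ are free over $\Z G$, so dimension shifting in Tate cohomology gives
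\[
H_1(G;H^1(\Gamma;\Z))=\widehat H^{-2}(G;H^1(\Gamma;\Z))\cong\widehat H^0(G;\Z)=\Z/|G|,
\]
a contradiction.

Now consider the ghosts $Y\to\Omega Y[1]\to\Omega^2Y[2]$. If their composite were zero, the first would factor through $Q[1]$, where $Q\to\Omega Y$ is the map defining $\Omega^2Y$. By Lemma~\ref{lemma:dual}(1), the spectral sequence \eqref{uct} for $(Y,Q)$ is concentrated in column zero and in even degree. Hence $\KK^G(Y,Q[1])=0$. The first ghost would therefore vanish, making $Y$ projective. We conclude that $\ell(Y)\geqslant3$, and $\nu(G)\geqslant4$ by Lemma~\ref{lemma:moore}.
\end{proof}

\begin{cor}\label{cor:class}
Suppose that all Sylow subgroups of $G$ are cyclic, and let $A\in\Cell^G$ satisfy $k^G_1A=0$. For every $B\in\KK^G$ there is a natural exact sequence
\[
0\to\Ext^1_{R^G}(k^G_0A,k^G_{n+1}B)\to\KK^G_n(A,B)\to\Hom_{R^G}(k^G_0A,k^G_nB)\to0 .
\]
The functor $k^G_0$ is an equivalence from the full subcategory of such algebras $A$ to the category of countable $R^G$-modules of projective dimension at most one.
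\end{cor}

\begin{proof}
By Theorem~\ref{thm:three}, the second page of \eqref{uct} has only two columns. This gives the exact sequence, and with it full faithfulness. A countable module of projective dimension at most one is the cokernel of an injective map of countable projectives. Lift this map to $\Cell^G$ and take its cone.
\end{proof}

Gabe and Szab\'o \cite{GS} proved that pointwise outer actions of $G$ on stable Kirchberg algebras are cocycle conjugate if and only if they are $\KK^G$-equivalent. So $k^G_0$ classifies, up to cocycle conjugacy, those actions that satisfy the hypotheses of the corollary.

\subsection{Elementary abelian groups}\label{subsec:elab}

\begin{thm}\label{thm:elab}
For every prime $p$ and every $r\geqslant2$,
\[
\lfloor r/2\rfloor(p-1)+1\leqslant\nu((\Z/p)^r)\leqslant6r(p-1)+3.
\]
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:e}(4). For the lower bound we may assume that $r=2m$, by Proposition~\ref{prop:e}(1). View $G=\F_p^{2m}$ as the $p$-torsion subgroup of the torus $T=U(1)^{2m}$. Write $R(T)=\Z[t_1^{\pm1},\dots,t_{2m}^{\pm1}]$ and put
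\[
x_i=t_i-1,\qquad z=(x_1\cdots x_m)^{p-1}.
\]
It suffices to find $X\in\Cell^G$ such that every $x_i\cdot\id_X$ is a ghost and $z\cdot\id_X\neq0$.

\emph{Step 1: generic linear forms.} Choose monic polynomials $f_1,\dots,f_m$ over $\Z$ that are irreducible modulo $p$ and have pairwise coprime degrees $d_j\geqslant2m$. Put $O_j=\Z[u_j]/(f_j(u_j))$. Then $\F_{(j)}=\F_p\otimes O_1\otimes\dots\otimes O_j$ is a field; let $\F=\F_{(m)}$. Define
\[
\lambda_j=\sum_{i=1}^{2m}u_j^{i-1}x_i\;\in\;O_j\otimes R(T).
\]
As a linear form in the coordinates $x_i$, the element $\lambda_j$ vanishes on no nonzero vector defined over $\F_{(j-1)}$. For a subspace $L\leqslant G$, the common kernel of $\lambda_1,\dots,\lambda_{j-1}$ on $L\otimes\F$ is defined over that field. By induction,
\begin{equation}\label{generic}
\dim_\F\{v\in L\otimes\F\mid\lambda_1(v)=\dots=\lambda_j(v)=0\}=\max(\dim L-j,0).
\end{equation}
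Taking $L=\{x_1=\dots=x_m=0\}$, we see that $x_1,\dots,x_m,\lambda_1,\dots,\lambda_m$ is a basis of the linear forms over $\F$. Hence
\[
\mathcal A=(\F\otimes R(T))/(\lambda_1,\dots,\lambda_m)
\]
is obtained from $\F[x_1,\dots,x_m]$ by inverting some polynomials with constant term~$1$.

\emph{Step 2: a Koszul object.} Let $a\colon\unit^d\to\unit^d$ in $\KK^T$ be injective on $K^T_0$, and let $Z$ be its cone. Then $K^T_1(Z)=0$, so applying $\KK^T(-,Z)$ to the defining triangle gives an isomorphism of $R(T)$-algebras
\begin{equation}\label{endo}
\KK^T(Z,Z)\cong\End_{R(T)}(\coker K^T_0(a)).
\end{equation}
Let $D_0$ be the cone of $p\cdot\id_\unit$. Let $D_j$ be the cone of the endomorphism of $\unit^{d_j}$ given by multiplication by $\lambda_j$ on $O_j\otimes R(T)\cong R(T)^{d_j}$. By \eqref{endo}, the rings $R(T)/p$ and $(O_j\otimes R(T))/(\lambda_j)$ act on $D_0$ and $D_j$. Their tensor product over $R(T)$ is $\mathcal A$. So $\mathcal A$ acts on
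\[
D=D_0\otimes D_1\otimes\dots\otimes D_m,
\]
extending the action of $R(T)$. Each $\lambda_j$ is nonzero in the domain $(\F_{(j)}\otimes R(T))/(\lambda_1,\dots,\lambda_{j-1})$. The successive long exact sequences therefore give $K^T_0(D)\cong\mathcal A$ and $K^T_1(D)=0$.

We claim that $z$ acts nontrivially on $\Res^T_GD$. Let $Z_i=C(\Sph_{t_i^p})$, which is the cone of $1-t_i^p$ by \eqref{gysin}, and let $D'=D\otimes Z_1\otimes\dots\otimes Z_m$. In $\mathcal A$ we have $t_i^p-1=x_i^p$, and $x_1^p,\dots,x_m^p$ is a regular sequence. Thus
\[
K^T_0(D')\cong\F[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p),
\]
on which $z$ is nonzero.

For $i\leqslant m$, the element $t_i^p-1$ acts as zero on $Z_i$ by \eqref{endo}, hence on the object $D'$. The same holds on $D'$ for $i>m$, because $x_i^p\in(x_1^p,\dots,x_m^p)\mathcal A$. So $D'\otimes Z_i\cong D'\oplus D'[1]$ for $i>m$, and $D'$ is a retract of
\[
D\otimes Z_1\otimes\dots\otimes Z_{2m}\cong D\otimes C(T/G)\cong\Ind_G^T\Res^T_GD.
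\]
This proves the claim.

\emph{Step 3: twisting.} Let $g\mapsto v_g$ be the projective representation of $G$ on $V=(\C^p)^{\otimes m}$ obtained from $m$ Heisenberg actions. Then $v_gv_h=\omega(g,h)v_hv_g$ for a nondegenerate alternating bicharacter $\omega$. Let $\Mat=\End(V)$ with the conjugation action, and put
\[
X=\Mat\otimes\Res^T_GD.
\]
Projective representations of a cyclic group $C$ lift to linear ones, so $P_C\otimes\Mat\cong P_C$. Since $e(G)$ is finite, it follows that $\Mat$ and $X$ are cell algebras. The representation $V\otimes\overline V$ is linear, so $\Mat$ is tensor invertible. Hence $z\cdot\id_X\neq0$ by Step~2.

Let $H\leqslant G$ and $h\in H$. The action of $h$ is an equivariant automorphism of $X$. It induces the identity on $K^H_*(X)$, because it becomes inner on $X\rtimes H$. On $D$ it is equivariantly homotopic to the identity, since $T$ is connected and abelian. On $\Mat$ it is conjugation by $v_h$, and $G$ scales $v_h$ by the character $\omega(-,h)$. Left multiplication by $v_h^*$ therefore identifies the bimodule of this automorphism with the identity bimodule twisted by $\omega(-,h)$. We conclude that $\omega(-,h)\in R(G)$ acts as the identity on $K^H_*(X)$.

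As $h$ ranges over $H$, these characters restrict to all the characters of $H/L$, where $L=H\cap H^\perp$. So $R(T)$ acts on $K^H_*(X)$ through $R(L)$, and $K^H_*(X)$ is a module over $(\F\otimes R(L))/(\lambda_1,\dots,\lambda_m)$.

The ring $\F\otimes R(L)$ is local. Its maximal ideal $\mathfrak n$ satisfies $\mathfrak n/\mathfrak n^2\cong\Hom(L,\F)$, with $x_i$ corresponding to the $i$-th coordinate. Since $L$ is isotropic, $\dim L\leqslant m$. By \eqref{generic} the $\lambda_j$ span $\mathfrak n/\mathfrak n^2$, so they generate $\mathfrak n$. Thus every $x_i$ annihilates $K^H_*(X)$, as required.
\end{proof}

\begin{remark}
We have not determined the exact value of $\nu(G)$ when some Sylow subgroup is noncyclic. For instance, our results give $\max(4,p)\leqslant\nu((\Z/p)^2)\leqslant2p+1$.
\end{remark}

\section{Compact Lie groups}

The role of the cyclic groups is now played by their products with tori.

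\begin{prop}\label{prop:torus}
If $G=T\times C$, where $T$ is a torus of dimension $a$ and $C$ is finite cyclic, then $\nu(G)\leqslant a+3$.
\end{prop}

\begin{proof}
Let $\mathcal G=\{P_{T\times H}\mid H\leqslant C\}$, the set of inflations of the algebras $C(C/H)$. As $\ell\leqslant\ell_{\mathcal G}$, it suffices to bound $\ell_{\mathcal G}$.

First, $\mathcal G$ generates $\Cell^G$. Indeed, for $L\leqslant G$ the group $TL/L$ is a torus, hence a product of circles $\Sph_\chi$ for characters $\chi$ of $TL$. By \eqref{gysin}, $C(TL/L)$ lies in the thick subcategory of $\KK^{TL}$ generated by $\unit$. Inducing up, $C(G/L)$ lies in the thick subcategory generated by $P_{TL}\in\mathcal G$.

Since $R(T\times H)=R(T)\otimes R(H)$, inflation gives
\[
\KK^G_*(\Inf P,\Inf P')\cong R(T)\otimes\KK^C_*(P,P')\qquad(P,P'\in\perm^C).
\]
So $h_*$ takes values in graded modules over $\Lambda[z_1^{\pm1},\dots,z_a^{\pm1}]$, where $\Lambda$ is the ring of Section~3 for the group $C$, placed in degree zero.

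Let $A\in\Cell^G$. Choose a triangle $Y\to Q\to A\to Y[1]$, where $Q$ is a sum of unshifted objects of $\mathcal G$ and $h_0Q\to h_0A$ is surjective. Then $h_1Y=0$. By Theorem~\ref{thm:even} applied to $\KK^G(\Inf(-),Y)$, the module $h_0Y$ has projective dimension at most one over $\Lambda$.

For any ring $\Lambda'$ and any $\Lambda'[z^{\pm1}]$-module $M$, there is an exact sequence $0\to M[z^{\pm1}]\to M[z^{\pm1}]\to M\to0$ whose first two terms are extended from $\Lambda'$. So each variable raises the projective dimension by at most one. Lemma~\ref{lemma:length} now gives $\ell_{\mathcal G}(Y)\leqslant a+2$ and $\ell_{\mathcal G}(A)\leqslant a+3$.
\end{proof}

Now let $G$ be any compact Lie group, and let $\mathcal G$ consist of all the $P_H$. By \cite[\S5.3]{D} and \cite[Thm.~4.3]{Mey}, the towers \eqref{tower} give spectral sequences
\begin{align*}
E_2^{s,t}&=\Ext^s_{\mathcal G_*}(h_*A,h_*B)_{-t}&&\Longrightarrow\quad\KK^G_{s+t}(A,B),\\
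E^2_{s,t}&=\big(\mathsf L_sK^G_t(-\otimes B)\big)(A)&&\Longrightarrow\quad K^G_{s+t}(A\otimes B),
\end{align*}
where $\mathsf L_s$ is the left derived functor relative to the ideal of ghosts. For finite $G$ these are \eqref{uct} and \eqref{kt}.

\begin{thm}\label{thm:lie}
For every compact Lie group $G$, the number $\nu(G)$ is finite. For all $A\in\Cell^G$ and $B\in\KK^G$, these two spectral sequences converge strongly and collapse at page $\nu(G)+1$, where they vanish outside the columns $0\leqslant s<\nu(G)$.
\end{thm}

\begin{proof}
Let $X$ be a $G$-manifold of real dimension $d$ as in Lemma~\ref{lemma:flag}. It has finitely many orbit types. We first show that
\begin{equation}\label{descent}
\nu(G)\leqslant(d+1)\max_{x\in X}\nu(G_x).
\end{equation}
Suppose that the maximum $n$ is finite. If $f$ is a composite of $n$ ghosts starting at a cell algebra, then $\Res^G_{G_x}f=0$, so $C(G/G_x)\otimes f=0$.

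Next, let $Z'\to Z\to Z''\to Z'[1]$ be a triangle, and let $f\colon A\to A'$ and $g\colon A'\to A''$ satisfy $Z''\otimes f=0$ and $Z'\otimes g=0$. Then $Z\otimes f$ factors through $Z'\otimes A'$, so $Z\otimes gf=0$.

Applying this to the layers of $C(X)$, we see that the map $A\to A_{(d+1)n}$ in the tower of a cell algebra vanishes after tensoring with $C(X)$. Since $\unit$ is a retract of $C(X)$, the map itself vanishes. This proves \eqref{descent}.

For abelian $G$, we prove finiteness by induction on the order of $\pi_0G$. If $\pi_0G$ is cyclic, use Proposition~\ref{prop:torus}. Otherwise $G$ surjects onto some $(\Z/p)^2$. The stabilizers of the resulting Heisenberg action on $\C P^{p-1}$ are proper open subgroups, and \eqref{descent} applies.

For general $G$, choose an embedding $G\leqslant U(N)$. The stabilizers of the action on the manifold of complete flags in $\C^N$ are abelian, so $\nu(G)$ is finite by \eqref{descent}. The remaining assertions follow from Lemma~\ref{lemma:ss} with $n=m=\nu(G)$.
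\end{proof}

\end{document}
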